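\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\p{\mathbb{P}}
\newcommand\F{\mathcal{F}}
\newcommand\K{\mathcal{K}}
\newcommand\la{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\tS{\widetilde{S}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Super-replication under proportional transaction costs\\
with a single consistent price system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
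We study a bond and a stock traded under proportional transaction costs $\la$. Schachermayer's numéraire-based and numéraire-free super-replication theorems assume consistent price systems for all costs $\la'>0$. We give two results which need only one such system.

The first assumes a consistent price system for $\la$ itself and nothing else. The dual value of a claim is then the infimum of the capitals which dominate it with probability arbitrarily close to one, subject to a fixed almost sure bound on the loss. The second assumes a consistent price system for one $\la'<\la$. The original theorems then hold unchanged for bounded claims, with an explicit admissibility constant which is optimal in the numéraire-based case. Examples show that the first result cannot be made almost sure, and that the second does not extend to unbounded claims.
\end{abstract}

\section{Introduction}

In a frictionless market, the least capital needed to dominate a contingent claim is the supremum of its expectations under the martingale measures. It suffices to assume that one such measure exists \cite{DS94}. Under transaction costs, the known analogues in continuous time require more than the existence of a dual variable. We determine what remains true without this additional requirement.

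Let $S=(S_t)_{0\le t\le T}$ be a strictly positive adapted c\`adl\`ag process and let $0<\la<1$. The stock is bought at the upper end and sold at the lower end of the spread
\[
J_t=[(1-\la)S_t,S_t].
\]
The dual variables are those of Jouini and Kallal \cite{JK95}.

\begin{definition}
A consistent (local) price system is a pair $(\tS,Q)$, where $Q\sim\p$ and $\tS$ is a (local) $Q$-martingale with $\tS_t\in J_t$ for all $t$. Its existence is denoted by $(CPS^\la)$. It is strictly consistent if
\begin{equation}\label{strict}
\inf_{t\le T}\min\{S_t-\tS_t,\ \tS_t-(1-\la)S_t\}>0\quad\text{a.s.}
\end{equation}
\end{definition}

Each result below has two versions. We write $V_t(\vp)$ for the liquidation value of a strategy $\vp$.
\begin{itemize}
\item In the \emph{numéraire-based case}, ``price system'' and $(CPS^\la)$ refer to local martingales. A strategy is admissible if $V(\vp)$ is bounded below by a constant.
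\item In the \emph{numéraire-free case}, they refer to true martingales. A strategy is admissible if $V(\vp)$ is bounded below by a constant multiple of $1+S$.
\end{itemize}
We consider claims $X$, paid in bonds at time $T$, which for some $M\ge0$ satisfy
\begin{equation}\label{lower}
X\ge -M,\qquad\text{respectively}\qquad X\ge -M(1+S_T).
\end{equation}
For $X_0\in\R$ we compare the following assertions.
\begin{itemize}
\item[(P)] There is an admissible self-financing $\vp$ with $\vp_0=(X_0,0)$ and $\vp_T=(X,0)$.
\item[(D)] $\E_Q[X]\le X_0$ for every price system $(\tS,Q)$.
\end{itemize}

\begin{theorem}[Schachermayer {\cite[Theorems 1.4 and 1.5]{S14}}]\label{old}
If $(CPS^{\la'})$ holds for every $0<\la'<1$, and $X$ satisfies \eqref{lower}, then {\rm(P)} and {\rm(D)} are equivalent.
\end{theorem}

Let us review the related work. The dynamic version of Biagini and Reitsam \cite{BR21} keeps the hypothesis on all small $\la'$. Czichowsky and Huwyler \cite[Lemma 4.3]{CH22} use a single $\la'<\la$, but their dual set is an abstract polar instead of the set of price systems. Campi and Schachermayer \cite{CS06} treat several assets under one strictly consistent price system. Their admissibility condition is expressed through price systems and is weaker than the one above. Guasoni, Lépinette and Rásonyi \cite{GLR12} assume a robust no-arbitrage condition, and Kühn \cite{K25}, who allows the spread to vanish, assumes a strict one. In these two papers admissibility takes into account the prices which can be secured by waiting.

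All these results rest on the closedness of a set of attainable claims. Under $(CPS^\la)$ alone, closedness fails even in finite discrete time; see Grigoriev \cite{G05} and Jacka, Berkaoui and Warren \cite{JBW08}. The latter paper describes the closure in $L^0$ in discrete time, without a lower bound on the approximating claims.

One would most like to have Theorem \ref{old} under $(CPS^\la)$ alone. This is false, even for bounded claims and for any notion of admissibility (Example \ref{ex1}). Our first result shows that the failure can be confined to an event of arbitrarily small probability, on which the loss stays under control.

\begin{theorem}[no additional hypothesis]\label{A}
Assume $(CPS^\la)$ and let $X$ satisfy \eqref{lower}. Then {\rm(D)} holds if and only if, for every $\ve>0$, there is an admissible self-financing $\vp$ with $\vp_0=(X_0+\ve,0)$ such that
\[
\p[V_T(\vp)\ge X]\ge1-\ve
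\]
and, almost surely,
\begin{equation}\label{floor}
V_T(\vp)\ge -M,\qquad\text{respectively}\qquad V_T(\vp)\ge -M\Big(1+\frac{S_T}{1-\la}\Big).
\end{equation}
The total variation of $\vp$ may be taken to be bounded by a constant.
\end{theorem}

The hypothesis only says that (D) is not vacuous. For $X\ge0$, the theorem identifies $\sup_Q\E_Q[X]$ as the limit of the quantile hedging prices when the probability of success tends to one. The essential point is the almost sure bound \eqref{floor}, which does not depend on $\ve$. With two stocks no such bound exists in general (Example \ref{ex4}).

Our second result retains the full conclusion of Theorem \ref{old}.

\begin{theorem}[one smaller level of costs]\label{B}
Assume $(CPS^{\la'})$ for one $0<\la'<\la$, and put $\beta=\la'/(\la-\la')$.
\begin{itemize}
\item[(a)] In the numéraire-based case let $-M\le X\le M'$. Then {\rm(P)} and {\rm(D)} are equivalent, and in {\rm(P)} one can achieve
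\[
V_t(\vp)\ge -M-\beta(M+M'),\qquad 0\le t\le T.
\]
\item[(b)] In the numéraire-free case let $|X|\le M(1+S_T)$. Then {\rm(P)} and {\rm(D)} are equivalent, and in {\rm(P)} one can achieve
\[
V_t(\vp)\ge -(1+2\beta)M\Big(1+\frac{S_t}{1-\la}\Big),\qquad 0\le t\le T.
\]
\end{itemize}
\end{theorem}

The constant $\beta$ in (a) is optimal (Example \ref{ex2}). The upper bounds on $X$ cannot be dropped, however small $\la'$ is (Example \ref{ex3}). Unbounded claims are covered by the following consequence of Theorem \ref{A}.

\begin{corollary}\label{C}
Assume that there is a strictly consistent price system, and let $X$ satisfy \eqref{lower}. Then {\rm(D)} holds if and only if there is a self-financing $\vp$ with $\vp_0=(X_0,0)$ and $\vp_T=(X,0)$ such that, for every price system $(\tS,Q)$ and all $t$,
\begin{equation}\label{dualadm}
\vp^0_t+\vp^1_t\tS_t\ge-M,\quad\text{respectively}\quad
\vp^0_t+\vp^1_t\tS_t\ge-M\Big(1+\frac{\tS_t}{(1-\la)^2}\Big).
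\end{equation}
\end{corollary}

The numéraire-free half is essentially the one-stock case of \cite{CS06}. We shall see that Corollary \ref{C} contains Theorem \ref{old}, which is not used in our proofs.

\section{Definitions and Notations}

We adopt the setting of \cite{S14}. The filtration satisfies the usual conditions, $\F_0$ is trivial, $\F=\F_T=\F_{T-}$, and $S_T=S_{T-}$. A strategy is a predictable process $\vp=(\vp^0,\vp^1)$ of finite variation, giving the holdings in bond and stock. It is \emph{self-financing} if
\begin{equation}\label{sf}
d\vp^0_t\le -S_t\,d\vp^{1,\uparrow}_t+(1-\la)S_t\,d\vp^{1,\downarrow}_t .
\end{equation}
Here left jumps of $\vp$ are settled at $S_{t-}$ and right jumps at $S_t$. We write $\Var_t(\vp)$ for the sum of the variations of the two components on $[0,t]$.

We identify a portfolio $p\in\R^2$ with the affine function $p(s)=p^0+p^1s$, and put
\[
V_t(p)=\min_{s\in J_t}p(s),\qquad V_t(\vp)=V_t(\vp_t).
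\]
A trade from $p$ to $p'$ at the prices of time $t$ is self-financing if and only if $p'\le p$ on $J_t$. By the conventions at time $T$, the value $\vp_T$ may be replaced by $(Y,0)$ for any random variable $Y\le V_T(\vp)$.

A self-financing strategy is \emph{elementary} if its stock position is bounded and it has the form
\[
\vp=p_0\one_{\llbracket0\rrbracket}+\sum_{i=0}^{k-1}p_{i+1}\one_{\rrbracket\sigma_i,\sigma_{i+1}\rrbracket}.
\]
Here $0=\sigma_0\le\dots\le\sigma_k=T$ are stopping times with $\sigma_i<\sigma_{i+1}$ on $\{\sigma_i<T\}$, and $p_{i+1}$ is $\F_{\sigma_i}$-measurable. Such strategies are left-continuous.

Let $(\tS,Q)$ be a price system. As $\tS$ is a strictly positive supermartingale, $\inf_tS_t>0$ a.s., and $S_\tau\in L^1(Q)$ for every stopping time $\tau\le T$. For self-financing $\vp$, integration by parts gives
\begin{equation}\label{ibp}
\vp_t(\tS_t)=\vp_0(\tS_0)+(\vp^1\cdot\tS)_t-C_t,\qquad
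C_t=-\int_0^t(d\vp^0_u+\tS_u\,d\vp^1_u).
\end{equation}
The process $C$ is non-decreasing and $\vp^1\cdot\tS$ is a local $Q$-martingale \cite[proof of Proposition 1.6]{S13}. Suppose that $\vp(\tS)$ is bounded below by a $Q$-martingale, as is the case for admissible $\vp$. Then $\vp^1\cdot\tS$ is a supermartingale and $\vp(\tS)$ is an optional strong supermartingale. In particular (P) implies (D), and so does the existence of a strategy as in Corollary \ref{C}.

We use four further known results.
\begin{itemize}
\item[(T1)] (\cite[Proposition 3.4]{CS06}; see also the proof of \cite[Theorem 3.4]{S14}.) Let $\vp^n$ be self-financing strategies with convergent initial values and $\sup_n\E_R[\Var_T(\vp^n)]<\infty$ for some $R\sim\p$. Then suitable convex combinations of $\vp^n,\vp^{n+1},\dots$ converge, a.s.\ for all $t$, to a self-financing strategy.
\item[(T2)] (\cite{B66}.) There is a universal constant $c_0$ such that $Q[\sup_t|(K\cdot U)_t|>\ve]\le c_0\E_Q|U_T|/\ve$ for every $Q$-martingale $U$ and every simple predictable $K$ with $|K|\le1$.
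\item[(T3)] (\cite{BP63}.) The functionals which attain their supremum on a given non-empty closed bounded convex subset of a real Banach space are norm dense in the dual space.
\item[(T4)] (\cite{BS99}.) The bipolar of a non-empty subset of $L^0_+$, for the relation $\E[fg]\le1$, is its convex solid hull, closed in probability.
\end{itemize}
Both $V_t(p)$ and $p(\tS_t)$ are concave and continuous in $p$. Hence lower bounds on them which hold a.s.\ for all sufficiently large $n$ pass to the limit in (T1).

To treat the two cases together, we put $m=(M,0)$, respectively $m=(M,M/(1-\la))$, and
\[
B=m((1-\la)S_T),\qquad B'=m(S_T).
\]
Then \eqref{lower} reads $X\ge-B$ and \eqref{floor} reads $V_T(\vp)\ge-B'$. For every price system, $m(\tS)$ is a true martingale. Finally, let
\[
\K^*(x)=\{X\ge-B:\ \E_Q[X]\le x\text{ for every price system }(\tS,Q)\}.
\]

\section{Approximation in mean}

The first lemma produces hedges with a small expected shortfall. They need not be admissible.

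\begin{lemma}\label{mean}
Let $X\in\K^*(x)$ and let $(\tS,Q)$ be a price system. There are elementary strategies $\vp^n$ starting at $(x+2^{-n},0)$, and events $\Omega_n$ with $Q[\Omega_n^c]\le2^{-n}$, with the following properties.
\begin{itemize}
\item[(a)] Each $\vp^{1,n}$ vanishes on $\rrbracket\tau,T\rrbracket$ for some stopping time $\tau$ such that $\tS^\tau$ is a $Q$-martingale.
\item[(b)] $\E_Q[(X-V_T(\vp^n))^+]\le2^{-n}$, and $V_T(\vp^n)\ge X$ on $\Omega_n$.
\item[(c)] If $c$ is a constant such that $c\tS$ takes its values in the spread, then on $\Omega_n$ we have $(\vp^n_t+m)(c\tS_t)\ge0$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose increasing stopping times $\tau_k\le T$, a.s.\ eventually equal to $T$, such that each $\tS^{\tau_k}$ is a martingale. In the numéraire-free case take $\tau_k=T$. Let $\mathcal C$ be the convex cone of all $f\in L^1(Q)$ with $f\le V_T(\vp)$ for some elementary $\vp$ which starts at $(0,0)$ and holds no stock after some $\tau_k$. By \eqref{ibp}, $\E_Q[f]\le0$ on $\mathcal C$.

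Suppose that $X-x$ is not in the $L^1(Q)$-closure of $\mathcal C$. Then there is $g\in L^\infty_+$ with $\E_Q[gf]\le0<\E_Q[g(X-x)]$ for all $f\in\mathcal C$. After adding a small positive constant and normalising, $g$ is the bounded density of a probability measure $Q'\sim Q$. For stopping times $\rho,\sigma\le\tau_k$ and $A\in\F_{\rho\wedge\sigma}$ we have
\[
\one_A\big((1-\la)S_\rho-S_\sigma\big)\in\mathcal C,
\]
as is seen by selling one share at $\rho$ and buying one at $\sigma$, on $A$. By Proposition \ref{sandwich} below, $Q'$ is the measure of a price system. This contradicts $\E_{Q'}[X]>x$.

We therefore find $\vp^n$, starting at $(x+2^{-n},0)$ and satisfying (a), such that
\[
w_n=(X+2^{-n}-V_T(\vp^n))^+
\]
has expectation at most $4^{-n}$. Put $\Omega_n=\{\sup_t\E_Q[w_n|\F_t]\le2^{-n}\}$. Doob's inequality gives $Q[\Omega_n^c]\le2^{-n}$, and (b) is clear.

For (c), use \eqref{ibp} to write $(\vp^n+m)(c\tS)=U-C$, where $U$ is a true martingale and $C$ is adapted and non-decreasing. Since $X\ge-B$, we have $C_t\le C_T\le U_T+w_n-2^{-n}$. Conditioning gives
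\[
C_t\le U_t+\E_Q[w_n|\F_t]-2^{-n}.
\]
This holds a.s.\ for all $t$ simultaneously, because the left side is non-decreasing and the right side is right-continuous. This proves (c).
\end{proof}

The next lemma is the standard estimate on the trading volume (compare \cite{CS06} and \cite[Lemma 3.1]{S14}). It is not needed for Theorem \ref{A}.

\begin{lemma}\label{volume}
Let $(\widehat S,Q)$ be a strictly consistent price system. Let $\vp^n$ be self-financing strategies starting at $(x_n,0)$, where $x_n$ converges. Suppose that each $\vp^{1,n}\cdot\widehat S$ is a $Q$-supermartingale and that $\sup_n\E_Q[V_T(\vp^n)^-]<\infty$. Then {\rm(T1)} applies.
\end{lemma}

\begin{proof}
By \eqref{ibp}, the costs $C^n_T$ relative to $\widehat S$ are bounded in $L^1(Q)$. Let $\delta$ be the infimum in \eqref{strict} for $\widehat S$. By \eqref{sf} and the definition of $C^n$,
\[
\delta\Var_T(\vp^{1,n})\le C^n_T,\qquad
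\Var_T(\vp^{0,n})\le C^n_T+\sup_tS_t\,\Var_T(\vp^{1,n}).
\]
Hence $\Var_T(\vp^n)\le\Gamma C^n_T$ with $\Gamma=1+(1+\sup_tS_t)/\delta$. Take $dR/dQ$ proportional to $1/\Gamma$.
\end{proof}

\section{The proof of Theorem \ref{A}}

Without strict consistency, the positions in Lemma \ref{mean} may explode as $n\to\infty$. We shall truncate them. When the truncated strategy goes astray we cannot simply liquidate it, since this may be too expensive. Instead we freeze the position and wait. The idea of freezing is taken from \cite{GLR12}; we need the following pathwise form.

\begin{lemma}\label{freeze}
Let $\chi$ be elementary. Fix a path on which $V_T(\chi)\ge0$ and $\chi_t(\tS_t)\ge0$ for all $t$. For each $r\in[0,T]$ there is $u\in[r,T]$ such that $V_u(\chi_r)\ge0$ and $\chi_r(\tS_t)\ge0$ for all $t\in[r,u]$.
\end{lemma}

\begin{proof}
We use induction on the number of trading times in $[r,T[$. If there is none, take $u=T$. Otherwise let $v$ be the first one, at which $p=\chi_r$ is changed to $p'$. We have $p(\tS)\ge0$ on $[r,v]$, so we may take $u=v$ if $V_v(p)\ge0$.

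In the remaining case $p(a)<0$ for some $a\in J_v$. Then $p'(a)<0$ as well, while $p(\tS_v)\ge0$ and, by right-continuity, $p'(\tS_v)\ge0$. Thus $p$ and $p'$ have non-zero slopes of the same sign, and $p$ has a zero $z\in J_v$. Put $\theta=p^1/p'^1>0$. The function $p-\theta p'$ is constant, with value $-\theta p'(z)\ge0$. So $p\ge\theta p'$ on all of $\R$.

Let $v'$ be the next trading time, or $T$ if there is none. Then $p'=\chi_{v'}$ and $p'(\tS)\ge0$ on $[v,v']$. The time $u$ which the induction hypothesis provides for $v'$ therefore works for $r$.
\end{proof}

Truncation costs little when the reference system is nearly optimal for the claim.

\begin{proposition}\label{trunc}
Let $X\in\K^*(x)$ and $0<\ve<1$. Let $(\tS,Q)$ be a price system with $\E_Q[X]\ge x-\ve^2$. There are an admissible self-financing $\psi$, starting at $(x+\ve,0)$ and with uniformly bounded total variation, and a random variable $0\le f\le1$ such that
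\[
V_T(\psi)\ge(1-f)X-fB',\qquad \E_Q[f]\le(4c_0+1)\ve .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: truncation.} Take $\vp^n$ and $\Omega_n$ from Lemma \ref{mean}, and let $U^n=x+\vp^{1,n}\cdot\tS$. This is a martingale with $U^n_T+2^{-n}\ge V_T(\vp^n)$. Hence
\[
\E_Q|U^n_T-X|=\E_Q[U^n_T-X]+2\E_Q[(X-U^n_T)^+]\le\ve^2+2^{2-n}.
\]
Fix $n_0$ with $2^{2-n_0}\le\ve^2$. From now on $n\ge n_0$, so that $\E_Q|U^n_T-U^{n_0}_T|\le4\ve^2$.

Choose a constant $N\ge m^1$ which bounds $|\vp^{1,n_0}|$. Let $\psi^n$ be the elementary strategy which starts at $(x+\ve+2^{-n},0)$, satisfies \eqref{sf} with equality, and has the stock position
\[
\psi^{1,n}=(\vp^{1,n}\wedge N)\vee(-N).
\]
Put $D^n=\vp^n-\psi^n$ and $R^n=D^{1,n}\cdot\tS$. We have $D^{1,n}=K^n(\vp^{1,n}-\vp^{1,n_0})$ for a simple predictable $K^n$ with values in $[0,1]$. Thus $R^n=K^n\cdot(U^n-U^{n_0})$, and (T2) yields
\begin{equation}\label{weak}
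Q[\sup_tR^n_t>\ve]\le4c_0\ve .
\end{equation}

The processes $\psi^{1,n}$ and $D^{1,n}$ never move in opposite directions. Therefore $D^n$ is self-financing. It starts at $(-\ve,0)$, so \eqref{ibp} gives
\begin{equation}\label{rem}
D^n_t(\tS_t)\le R^n_t-\ve,\qquad 0\le t\le T.
\end{equation}
Moreover $\psi^{1,n}$ and $D^{1,n}$ never have opposite signs, so that $V_T(\vp^n)=V_T(\psi^n)+V_T(D^n)$. It follows that
\begin{equation}\label{good}
V_T(\psi^n)\ge X\quad\text{on}\quad A_n:=\Omega_n\cap\{\sup_tR^n_t\le\ve\}.
\end{equation}

\emph{Step 2: the trading volume.} Fix a path and put $\delta=\frac\la4\inf_tS_t>0$. Choose a c\`adl\`ag function $h$ with finitely many steps such that $|h-(1-\frac\la2)S|\le\delta$. Then $h_t\in J_t$, at distance at least $\delta$ from both ends. Summation by parts gives
\[
V_T(\psi^n)\le\psi^n_T(h_T)\le x+2+N\Var_T(h)-\delta\Var_T(\psi^{1,n}).
\]
Also $\Var_T(\psi^{0,n})\le\sup_tS_t\,\Var_T(\psi^{1,n})$. By \eqref{good}, the random variable
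\[
\Gamma=\sup_n\one_{A_n}\Var_T(\psi^n)
\]
is a.s.\ finite. Choose a constant $L$ with $Q[\Gamma>L]\le\ve$. With $\inf\emptyset=\infty$, let
\[
\rho_n=\inf\{t\in[0,T]:R^n_t>\ve\text{ or }\Var_t(\psi^n)>L\},\qquad F_n=\{\rho_n\le T\}.
\]
By \eqref{weak}, $Q[F_n]\le(4c_0+1)\ve+2^{-n}$. By left-continuity, $\Var_{\rho_n\wedge T}(\psi^n)\le L$.

\emph{Step 3: solvency.} We claim that on $\Omega_n$, for every $t\le\rho_n\wedge T$, there is $\theta\in[0,1]$ such that
\begin{equation}\label{dom}
\psi^n_t+m\ge\theta(\vp^n_t+m)\quad\text{on all of }\R.
\end{equation}
For $t=0$ take $\theta=1$. Let $t>0$. Since $-m^1\in[-N,N]$, we can choose $\theta\in[0,1]$ so that the two sides of \eqref{dom} have the same slope. It then suffices to compare them at the point $s=\tS_{t-}$. Taking left limits in \eqref{rem} and in Lemma \ref{mean}(c), we get $D^n_t(s)\le R^n_{t-}-\ve\le0$ and $(\vp^n_t+m)(s)\ge0$. Hence
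\[
(\psi^n_t+m)(s)\ge(\vp^n_t+m)(s)\ge\theta(\vp^n_t+m)(s),
\]
which proves \eqref{dom}. Note that this includes $t=\rho_n$, whatever the size of the jump at that time.

Define an elementary strategy $\widehat\psi^n$ as follows. It equals $\psi^n$ up to $\rho_n\wedge T$. On $F_n$ it then keeps the portfolio $\psi^n_{\rho_n}$ until the first time $u\ge\rho_n$ with $V_u(\psi^n_{\rho_n}+m)\ge0$, if there is one, and holds $-m$ after that time. This is self-financing, and its total variation is bounded by a constant which does not depend on $n$.

On $\Omega_n$, Lemma \ref{freeze} applies to $\chi=\vp^n+m$, because $V_T(\chi)\ge X+B\ge0$. Together with \eqref{dom} it shows that, on $\Omega_n$,
\[
(\widehat\psi^n_t+m)(\tS_t)\ge0\ \text{ for all }t,\qquad V_T(\widehat\psi^n+m)\ge0 .
\]
The last inequality implies $V_T(\widehat\psi^n)\ge-B'$. Using \eqref{good} outside $F_n$, we obtain
\[
V_T(\widehat\psi^n)\ge X-\one_{F_n}(X+B')\quad\text{on }\Omega_n .
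\]

\emph{Step 4: the limit.} By (T1), convex combinations $\sum_{j\ge n}\alpha^n_j\widehat\psi^j$ converge to a self-financing $\psi$. It starts at $(x+\ve,0)$ and has uniformly bounded total variation. Almost every path belongs to $\Omega_j$ for all large $j$. Therefore $(\psi+m)(\tS)\ge0$, and
\[
V_T(\psi)\ge X-f(X+B'),\qquad f=\liminf_n\sum_{j\ge n}\alpha^n_j\one_{F_j}.
\]
Fatou's lemma gives the bound on $\E_Q[f]$.

As $\psi$ is bounded, it is admissible in the numéraire-free sense. In the numéraire-based case, $V_t(\psi)\ge\psi^0_t$ if $\psi^1_t\ge0$. If $\psi^1_t<0$, then $(1-\la)|\psi^1_t|S_t\le|\psi^1_t|\tS_t\le\psi^0_t+M$. So $V(\psi)$ is bounded below by a constant.
\end{proof}

A nearly optimal price system may charge some events very little. Proposition \ref{trunc} alone therefore gives no control under $\p$. We obtain this control by passing to support points of $\K^*(x)$. Density arguments of a related kind appear, in discrete time, in \cite{JB07}.

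\begin{proof}[Proof of Theorem \ref{A}]
Suppose first that the strategies exist, and let $\vp^n$ correspond to $\ve=2^{-n}$. Then $\liminf_nV_T(\vp^n)\ge X$ a.s. For every price system, $\E_Q[V_T(\vp^n)]\le X_0+2^{-n}$. By \eqref{floor} we may apply Fatou's lemma, which gives (D).

Conversely assume (D). Fix $\ve>0$, and put $x=X_0+\ve$ and $\K^*=\K^*(x)$. Fix the measure $Q_0$ of a price system and write $\E_0$ for its expectation. Let $\K$ be the closure in $L^1(Q_0)$ of the set of all $Y$ with $-B'\le Y\le V_T(\psi)$, where $\psi$ is admissible, self-financing, of uniformly bounded total variation, and starts at $(x+\ve,0)$. Since $X+\ve\in\K^*$, it suffices to prove that
\[
\K^*\subseteq\K .
\]
Indeed, we then obtain strategies starting at $(X_0+2\ve,0)$ which satisfy \eqref{floor} and dominate $X$ with probability arbitrarily close to one.

Both sets are convex, closed and bounded in $L^1(Q_0)$. If the inclusion fails, there is $g\in L^\infty$ with
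\begin{equation}\label{sep}
\sup_{Y\in\K}\E_0[g(Y+B')]<\sup_{Y\in\K^*}\E_0[g(Y+B')],
\end{equation}
where $\sup\emptyset=-\infty$. Together with $Y$, the set $\K$ contains $Y\one_{\{g\ge0\}}-B'\one_{\{g<0\}}$. So \eqref{sep} remains true for $g^+$. By boundedness, \eqref{sep} is stable under small perturbations of $g$ in $L^\infty$. Adding a small constant and using (T3), we may thus assume that $g>0$ and that the right-hand supremum is attained at some $X^*\in\K^*$. By \eqref{sep}, $X^*\notin\K$. We normalise $g$ so that $\E_0[g(X^*+B)]=1$, which is possible because $\ve-B\in\K^*$.

For the measure $Q$ of a price system, let $\gamma(Q)=x+\E_Q[B]$. Then $\ve\le\gamma(Q)\le x+m(S_0)$. These measures form a convex set, as one sees by mixing the pairs $(Z,Z\tS)$, where $Z$ is the density process. Hence
\[
\mathcal D=\Big\{\frac1{\gamma(Q)}\frac{dQ}{dQ_0}\Big\}
\]
is convex, and its polar in $L^0_+(Q_0)$ is $\K^*+B$. By our normalisation, $g$ lies in the bipolar of $\mathcal D$. By (T4) there are $Z_k\in\mathcal D$, corresponding to measures $Q_k$, such that $g\wedge Z_k\to g$ a.s. Fatou's lemma yields
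\[
1\le\liminf_k\E_0[Z_k(X^*+B)]=\liminf_k\Big(1-\frac{x-\E_{Q_k}[X^*]}{\gamma(Q_k)}\Big).
\]
As $\gamma$ is bounded, $\E_{Q_k}[X^*]\to x$.

For large $k$, Proposition \ref{trunc} now provides $0\le f_k\le1$ with
\[
(1-f_k)X^*-f_kB'\in\K,\qquad \E_{Q_k}[f_k]\to0 .
\]
We have
\[
\E_0[gf_k]\le\E_0[g-g\wedge Z_k]+\ve^{-1}\E_{Q_k}[f_k]\longrightarrow0 .
\]
Since $g>0$, it follows that $f_k\to0$ in probability. Dominated convergence gives $X^*\in\K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Sufficiency was noted after \eqref{ibp}. Assume (D) and let $\vp^n$ be given by Theorem \ref{A} for $\ve=2^{-n}$. For every price system, the supermartingale property gives $\vp^n_t(\tS_t)\ge-\E_Q[B'|\F_t]$, which implies \eqref{dualadm} for $\vp^n$. By Lemma \ref{volume}, convex combinations converge to a self-financing $\vp$. It starts at $(X_0,0)$ and satisfies \eqref{dualadm} and $V_T(\vp)\ge X$. Replace $\vp_T$ by $(X,0)$.
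\end{proof}

To recover Theorem \ref{old}, let $(\tS,Q)$ be a price system for costs $\la'<\la$, and put
\begin{equation}\label{kappa}
\kappa=\frac{1-\la}{1-\la'}<1 .
\end{equation}
Then $\tS$ and $\kappa\tS$ are price systems for costs $\la$, and their average is strictly consistent. As $\la'\to0$ they converge to the two ends of the spread. Thus \eqref{dualadm} turns into admissibility.

\section{The proof of Theorem \ref{B}}

We only have to show that (D) implies (P). In case (a) let $e=(M+M',0)$, and in case (b) let $e=2m$. In both cases $e\in\R^2_+$, $m^1\le e^1$, and
\begin{equation}\label{static}
X\le(e-m)(s)\quad\text{for all }s\in J_T .
\end{equation}
So $e-m$ is a static super-hedge. We shall mix it with the strategies of Lemma \ref{mean}, giving it at each trade as much weight as we can afford.

Let $(\tS,Q)$ be a price system for costs $\la'$, and let $\kappa$ be as in \eqref{kappa}. Apply Lemma \ref{mean} with $x=X_0$. Fix $n$, and let $p_0,p_1,\dots$ be the successive portfolios of $\vp^n+m$, where $p_{i+1}$ is acquired at time $\sigma_i$. Put $\theta_0=1$, and let $\theta_{i+1}$ be the smallest $\theta\ge0$ such that
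\[
\theta(p_{i+1}-e)\le\theta_i(p_i-e)\quad\text{on }J_{\sigma_i}.
\]
The value $\theta_i$ satisfies this condition, so $\theta_{i+1}\le\theta_i$. Only the two endpoints of $J_{\sigma_i}$ matter, so $\theta_{i+1}$ is $\F_{\sigma_i}$-measurable. The portfolios
\[
q_i=\theta_ip_i+(1-\theta_i)e
\]
satisfy $q_{i+1}\le q_i$ on $J_{\sigma_i}$. Hence the $q_i-m$ form an elementary strategy $\psi^n$ with $\psi^n_0=\vp^n_0$. By \eqref{static},
\begin{equation}\label{term}
V_T(\psi^n)\ge X\wedge V_T(\vp^n).
\end{equation}
If $\theta_{i+1}>0$, minimality shows that there is an endpoint $s$ of $J_{\sigma_i}$ with
\begin{equation}\label{lazy}
q_{i+1}(s)=q_i(s)<e(s).
\end{equation}
Indeed, some endpoint violates the defining inequality for all $\theta$ slightly below $\theta_{i+1}$. There $p_{i+1}-e$ is negative, and equality holds for $\theta_{i+1}$.

We now work on $\Omega_n$. By Lemma \ref{mean}(c), the portfolio $q_i$ in use at time $t$ is non-negative at $\tS_t$ and at $\kappa\tS_t$. By right-continuity the same is true at the time when it is acquired.

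\begin{lemma}\label{inv}
On $\Omega_n$, let $q$ be one of the portfolios $q_i$, and suppose that $q^0q^1<0$. Then
\begin{equation}\label{I}
\frac{e^0}{|q^0|}+\frac{e^1}{|q^1|}\ge1-\kappa .
\end{equation}
Equivalently, $(1-\kappa)|q^0|\le e(z)$, where $z=-q^0/q^1$ is the zero of $q$.
\end{lemma}

\begin{proof}
If $q=q_0$, then $0<q^1=m^1\le e^1$ and \eqref{I} is clear. We proceed by induction. Let $q=q_{i+1}$ and $t=\sigma_i$. Since $q\ne e$, there is $s$ as in \eqref{lazy}.

Suppose that $q^0<0<q^1$. If $s$ is the bid price, then $q_i-q$ vanishes at $s$ and has non-negative slope. So $q_i^1\ge q^1$ and $q_i^0\le q^0$, and \eqref{I} is inherited from $q_i$. If $s=S_t$, then $z\le\kappa\tS_t\le\kappa s$. As $q\le e$ at $z$ and at $s$, the same holds at the intermediate point $z/\kappa$. Therefore
\[
(1-\kappa)|q^0|=\kappa\,q(z/\kappa)\le\kappa\,e(z/\kappa)\le e(z).
\]

Suppose that $q^1<0<q^0$. If $s=S_t$, then $q_i^1\le q^1$ and $q_i^0\ge q^0$, and \eqref{I} is inherited again. If $s$ is the bid price, then $s\le\kappa\tS_t\le\kappa z$. As $q\le e$ at $s$ and at $z$, the same holds at $\kappa z$. Therefore
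\[
(1-\kappa)q^0=q(\kappa z)\le e(\kappa z)\le e(z).\qedhere
\]
\end{proof}

Still on $\Omega_n$, let $q=\psi^n_t+m$ and suppose that $V_t(q)<0$. Since $q(\tS_t)\ge0$, the function $q$ has a zero $z\in J_t$, and $q^0q^1<0$.

If $q^1>0$, then $z\le\kappa S_t$. Hence $(1-\la)S_t\ge(1-\la')z$, and
\[
V_t(q)\ge q((1-\la')z)=-\la'|q^0|.
\]
If $q^1<0$, then $z\ge\tS_t\ge(1-\la')S_t$, and
\[
V_t(q)\ge q\Big(\frac z{1-\la'}\Big)=-\frac{\la'}{1-\la'}|q^0|.
\]
In both cases, Lemma \ref{inv} and the identity $(1-\la')(1-\kappa)=\la-\la'$ give $V_t(q)\ge-\beta e(z)\ge-\beta e(S_t)$. We have shown that, on $\Omega_n$,
\begin{equation}\label{bound}
V_t(\psi^n)\ge-m(S_t)-\beta e(S_t),\qquad 0\le t\le T.
\end{equation}

The system $\widehat S=\frac{1+\kappa}2\tS$ is strictly consistent. The process $\psi^{1,n}\cdot\widehat S$ is a $Q$-martingale: the integrand is simple and bounded, and in case (a) it vanishes whenever $\vp^{1,n}$ does. By \eqref{term} and Lemma \ref{mean}(b), Lemma \ref{volume} applies.

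The limit $\vp$ of the convex combinations starts at $(X_0,0)$. Since almost every path lies in $\Omega_n$ for all large $n$, it satisfies \eqref{bound} and $V_T(\vp)\ge X$. Replacing $\vp_T$ by $(X,0)$ gives (P), with the stated bounds. \qed

\section{Counter-examples}

In the examples, prices and the filtration change only at integer times before $T$. Thus $\vp_{i+1}$ is $\F_i$-measurable, and \eqref{sf} implies $\vp_{i+1}\le\vp_i$ on $J_i$. We write $b=1-\la$.

The first example turns the non-closedness observed in \cite{G05,JBW08} into a duality gap for a bounded claim.

\begin{example}[Theorem \ref{A} cannot be made almost sure]\label{ex1}
Let $T=3$. An unbounded positive integer $N$ is revealed at time $1$, and an independent fair sign $\xi$ at time $2$. Put
\[
S_0=1,\qquad bS_1=1,\qquad bS_2=1+\frac{\xi}{2N}.
\]
The process which equals $1$ before time $2$ and $bS_2$ afterwards is a $\p$-martingale in the spread. For every price system we have $\tS_0\le1\le\tS_1$, so $\tS_1=1$. It follows that $\E_Q[\xi|\F_1]\le0$. Thus $X=\xi$ satisfies (D) with $X_0=0$.

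Let $\vp$ be any self-financing strategy with $\vp_0=(x,0)$ and $V_T(\vp)\ge\xi$. For large $N$, the point $s=1+1/(2N)$ lies in $J_1$. The outcome $\xi=1$ then gives $1\le\vp_2(s)\le\vp_1(s)$. As $\vp_1$ is deterministic, letting $N\to\infty$ yields $x\ge\vp_1(1)\ge1$. The almost sure super-replication price is therefore $1$, while the dual value is $0$.
\end{example}

The next two examples exploit a mechanism from \cite[Section 3]{S13}: a predictable price move inside the spread temporarily lowers the liquidation value.

\begin{example}[the constant $\beta$ is optimal]\label{ex2}
Fix $0<\la'<\la$ and $0<\eta<\la'/2$. Put $d=b(1-\eta)$ and $u=1-\la'+\eta$. Let $T=4$ and let the ask price be $G$, where
\[
G_0=1,\qquad G_1=1-\eta,\qquad G_2=1-\la',\qquad G_3\in\{d,u\},\quad \E[G_3]=1-\la' .
\]
The process which equals $1-\la'$ before time $3$ and $G_3$ afterwards shows $(CPS^{\la'})$. Let $X=\one_{\{G_3=d\}}$ and $h(s)=(u-s)/(u-d)$. The portfolio $h$ can be acquired at time $0$ for the price $\pi=h(b)$, and its terminal liquidation value is $X$. So (D) holds with $X_0=\pi$.

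Define $\alpha\in\,]0,1[$ by $b=\alpha d+(1-\alpha)(1-\eta)$. Then
\[
\pi=\alpha+(1-\alpha)h(1-\eta)<\alpha .
\]
Let $\vp$ be self-financing with $V_T(\vp)\ge cX$ for a constant $c>0$. Then $\vp_3\ge ch$ on $[d,u]$. We have $b\in J_0\cap J_1\cap J_2$ and $d\in J_1\cap J_2$, so $\vp_0(b)\ge\vp_1(b)\ge c\pi$ and $\vp_1(d)\ge c$. Since $\vp_1(1-\eta)\ge V_1(\vp)$, we obtain
\begin{equation}\label{gadget}
\vp_0(b)\ge c\pi,\qquad \vp_0(b)\ge c\alpha+(1-\alpha)V_1(\vp).
\end{equation}
For $c=1$ and $\vp_0=(\pi,0)$ this forces $V_1(\vp)\le h(1-\eta)$. The right side tends to $-\la'/(\la-\la')$ as $\eta\to0$.
\end{example}

\begin{example}[Theorem \ref{B} fails for unbounded claims]\label{ex3}
Let $T=6$, $S_0=2$, and $S_1=N$, where $\p[N=n]=2^{-n}$ for $n\ge1$. Given $N$, let $S_2$ equal $1$ or $2N-1$ with equal probabilities. Let $S_{2+t}=S_2G_t$, where $G$ is as in Example \ref{ex2} and independent of $(N,S_2)$. We use the natural filtration. The process which equals $(1-\la')S_{t\wedge2}$ for $t<5$ and $S_5$ afterwards is a $\p$-martingale. So $(CPS^{\la'})$ holds in the non-local sense.

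Let $X=N\one_{\{G_3=d\}}$. For every local price system, Example \ref{ex2} applied on the atoms of $\F_2$ gives $\E_Q[X|\F_2]\le\pi N$. Also $b\,\E_Q[N]\le\E_Q[\tS_1]\le2$. Hence (D) holds with $X_0=2\pi/b$.

Let $\vp$ be self-financing with $\vp_0=(x,0)$, $V_T(\vp)\ge X$ and $V(\vp)\ge-L(1+S)$ for some $L\ge0$. Apply \eqref{gadget} from time $2$ on, with $c=N$. The two outcomes of $S_2$ give
\[
\vp_2(b)\ge\alpha N-2L,\qquad \vp_2(b(2N-1))\ge\pi N .
\]
Averaging, and using $bN\in J_1$, we get $\vp_1(bN)\ge\frac{\alpha+\pi}2N-L$. As $\vp_1$ is deterministic, its slope is at least $(\alpha+\pi)/(2b)$. The case $N=1$ gives $\vp_1(b)\ge\pi$. Therefore
\[
x\ge\vp_1(2)\ge\pi+(2-b)\frac{\alpha+\pi}{2b}=X_0+\frac{(2-b)(\alpha-\pi)}{2b}.
\]
There is a duality gap for both notions of admissibility.
\end{example}

\begin{example}[Theorem \ref{A} fails for two stocks]\label{ex4}
Each of two stocks is traded against the bond under costs $\la$. Portfolios are now affine functions on $\R^2$ and spreads are rectangles. Let $T=4$. Unbounded integers $K\ge2$ and $N\ge1$ are revealed at times $1$ and $2$. A pair $(\xi,\zeta)$, uniform on $\{(1,1),(-1,1),(0,-2)\}$, is revealed at time $3$. The three are independent. Put $c=\la/(2-\la)$.

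Before time $2$ both ask prices are $1$. At time $2$ the spread is $J_2=[1,1/b]\times[1-c,1+c]$. At time $3$ the bid prices are
\[
\Sigma=\Big(1+\frac\xi{2N},\ 1+c\Big(\frac\zeta K-\xi\Big)\Big).
\]
The process which equals $(1,1)$ before time $3$ and $\Sigma$ afterwards is a $\p$-martingale in the spread. For every price system, the first stock gives $\E_Q[\xi|\F_2]\le0$, as in Example \ref{ex1}. The second gives $\E_Q[\zeta/K-\xi\,|\F_1]\le0$. Hence $X=\zeta$ satisfies (D) with $X_0=0$.

Let $\vp$ be self-financing, starting with $\frac12$ bond, and with $V_T(\vp)\ge-L$ for some $L\ge0$. The portfolio $p=\vp_2$ depends only on $K$, and $p(1,1)\le\frac12$. When $\xi=1$ and $N$ is large, $\Sigma\in J_2$, so that $p(\Sigma)\ge\vp_3(\Sigma)\ge-L$. Letting $N\to\infty$ gives $p(1,1-c+c/K)\ge-L$. As $p$ is affine and $K\ge2$,
\[
\vp_3\Big(1,1+\frac cK\Big)\le p\Big(1,1+\frac cK\Big)\le\frac12+\frac{1+2L}K .
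\]
The left side is the average of $\vp_3(\Sigma)$ over the two outcomes with $\zeta=1$. If $K>2+4L$, the hedge fails in at least one of them. Thus
\[
\p[V_T(\vp)<X]\ge\tfrac13\,\p[K>2+4L]>0 .
\]
No fixed bound on the loss allows the probability of failure to tend to zero.
\end{example}

\section{Appendix}

The following sandwich argument goes back to \cite{JK95}. We prove the localised form used in Lemma \ref{mean}.

\begin{proposition}\label{sandwich}
Let $Q\sim\p$ be such that $S_\tau\in L^1(Q)$ for all stopping times $\tau\le T$. Let $\tau_k\le T$ be increasing stopping times, a.s.\ eventually equal to $T$. Suppose that
\[
\E_Q\big[\one_A((1-\la)S_\rho-S_\sigma)\big]\le0
\]
for all $k$, all stopping times $\rho,\sigma\le\tau_k$, and all $A\in\F_{\rho\wedge\sigma}$. Then there is a process with values in the spread which is a $Q$-martingale up to each $\tau_k$.
\end{proposition}

\begin{proof}
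Fix $k$ and $n$. Put $t_i=(iT2^{-n})\wedge\tau_k$ and $\mathcal G_i=\F_{t_i}$ for $0\le i\le2^n$. Let $(u_i)$ and $(-l_i)$ be the Snell envelopes of $((1-\la)S_{t_i})$ and $(-S_{t_i})$. Optimal stopping gives
\[
u_i=\E_Q[(1-\la)S_\rho|\mathcal G_i],\qquad l_i=\E_Q[S_\sigma|\mathcal G_i]
\]
for some $\rho,\sigma$ between $t_i$ and $\tau_k$. By hypothesis $u_i\le l_i$. Hence $[u_i,l_i]\subseteq J_{t_i}$ and
\[
\E_Q[u_{i+1}|\mathcal G_i]\le u_i\le l_i\le\E_Q[l_{i+1}|\mathcal G_i].
\]
Start with $Y_0=u_0$. Given $Y_i\in[u_i,l_i]$, choose a $\mathcal G_i$-measurable $\alpha\in[0,1]$ such that $Y_{i+1}=\alpha u_{i+1}+(1-\alpha)l_{i+1}$ has conditional expectation $Y_i$. This gives a martingale which lies in the spread at the times $t_i$.

As $n$ varies, the terminal values are positive and dominated by $S_{\tau_k}$. They therefore have a weak cluster point $\xi$ in $L^1(Q)$. For dyadic $t/T$, the constraint $\E_Q[\xi|\F_{t\wedge\tau_k}]\in J_{t\wedge\tau_k}$ is weakly closed, so it holds. By right-continuity we obtain a martingale $Y^k$ which lies in the spread on $\llbracket0,\tau_k\rrbracket$.

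For each $j$, the variables $Y^k_{\tau_j}$, $k\ge j$, are dominated by $S_{\tau_j}$. Along a diagonal subsequence they converge weakly to some $\xi_j$, for every $j$. Then $\E_Q[\xi_{j+1}|\F_{\tau_j}]=\xi_j$, and the martingale generated by $\xi_j$ lies in the spread on $\llbracket0,\tau_j\rrbracket$. These martingales combine to give the required process.
\end{proof}

\end{document}
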